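\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsfonts,hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Local limit theorems for the number of orbits of random commuting permutations and of random actions of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdesselam and Starr proved a central limit theorem (CLT) for the number of orbits of a random action of $\Z^{\ell}$ on $n$ points, with a fixed weight per orbit. Abdesselam later extended it to torsion-free nilpotent groups. We prove a local CLT, with convergence of moments, for every finitely generated linear group in characteristic zero which is not virtually cyclic and has at most $\exp(j^{o(1)})$ subgroups of index $j$. Examples include polycyclic groups of Hirsch length at least two, and ${\rm SL}_d(\Z)$ for $d\ge 3$. For $\Z^{\ell}$ we also obtain the optimal rate of convergence, uniformly in the weight. This comes from deciding the Heim--Neuhauser--Abdesselam log-concavity conjecture for large $n$. For every $\ell\ge 2$, the conjectured inequality holds at all orbit numbers $k\ge 3$ simultaneously, and it fails infinitely often at $k=2$.
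\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}

Let $G$ be a finitely generated group, and let $a_j=a_j(G)$ be its number of subgroups of index $j$. A homomorphism from $G$ to the symmetric group $\mathfrak{S}_n$ is an action of $G$ on $\{1,\ldots,n\}$. Write $A(G,n,k)$ for the number of such actions with $k$ orbits. There are $(j-1)!\,a_j$ transitive actions on $j$ points, so the exponential formula gives
\begin{equation}\label{expeq}
A(G,n,k)=\frac{n!}{k!}\,[z^n]\,\mathcal{L}(z)^k\ ,\qquad
\mathcal{L}(z):=\sum_{j\ge 1}\frac{a_j}{j}\,z^j\ .
\end{equation}
Given $x>0$, we sample an action with a weight $x$ per orbit, as in the Ewens measure. Its number of orbits $\K_{G,n}$ then satisfies
\begin{equation}\label{laweq}
\PP(\K_{G,n}=k)\ \propto\ \frac{x^k}{k!}\,[z^n]\,\mathcal{L}(z)^k\ .
\end{equation}
Actions of $\Z^{\ell}$ are $\ell$-tuples of commuting permutations, and in that case we write $A(\ell,n,k)$ and $\K_{\ell,n}$. The main theorem of~\cite{AS} is a CLT for $\K_{\ell,n}$, for fixed $\ell\ge 2$ and $x>0$.

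For $\nu=0,1,2$ and $t>0$, set
\[
Z_{\nu}(t):=x\sum_{j\ge 1}j^{\nu-1}a_j\,e^{-tj}\ ,\qquad
v(t):=Z_0(t)-\frac{Z_1(t)^2}{Z_2(t)}\ .
\]
Under the hypotheses below, $Z_1$ is a decreasing bijection of $(0,\infty)$. The equation $Z_1(t_n)=n$ thus defines a sequence $t_n\rightarrow 0$. We denote the standard Gaussian density by $\varphi$. Finite groups count as virtually cyclic.

\begin{theorem}\label{groupthm}
Let $G$ be a finitely generated group which has a finite-dimensional complex representation whose image is not virtually cyclic. Suppose that $a_j(G)\le\exp(j^{o(1)})$. Then, for any fixed $x>0$ and as $n\rightarrow\infty$,
\begin{equation}\label{meanvareq}
\E\K_{G,n}=Z_0(t_n)+o\left(\sqrt{v(t_n)}\right)\ ,\qquad
\sigma_n^2:={\rm Var}(\K_{G,n})\sim v(t_n)\rightarrow\infty\ .
\end{equation}
For every continuous function $f$ of at most polynomial growth,
\begin{equation}\label{CLTeq}
\E\left[f\left(\frac{\K_{G,n}-\E\K_{G,n}}{\sigma_n}\right)\right]\longrightarrow\int_{\mathbb{R}}f(y)\varphi(y)\dd y\ .
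\end{equation}
In addition, the local limit theorem holds:
\begin{equation}\label{LLTeq}
\sup_{k\in\Z}\left|\sigma_n\,\PP(\K_{G,n}=k)-\varphi\left(\frac{k-\E\K_{G,n}}{\sigma_n}\right)\right|\longrightarrow 0\ .
\end{equation}
\end{theorem}

The theorem applies to the following groups, among others.
\begin{enumerate}
\item All finitely generated residually finite groups of polynomial subgroup growth which are not virtually cyclic. These are virtually solvable of finite rank~\cite{LMS}, and hence linear over $\mathbb{Q}$ (see~\cite[Ch. 5]{LS}). The class contains all virtually polycyclic groups of Hirsch length at least two, and the Baumslag--Solitar groups ${\rm BS}(1,m)$, $m\ge 2$.
\item The groups ${\rm SL}_d(\Z)$, $d\ge 3$, for which $a_j\le\exp(O(\ln^2j))$ by~\cite{Lubotzky}.
\end{enumerate}
For $\Z^{\ell}$, put $M:=\zeta(2)\cdots\zeta(\ell)$. Then $Z_{\nu}(t)\sim xM\,\Gamma(\ell-1+\nu)\,t^{1-\ell-\nu}$ by~\cite[\S2]{AS}, and (\ref{meanvareq}) returns the mean and variance asymptotics of that article.

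For commuting tuples we also determine the rate of convergence, and we let $x$ vary with $n$.

\begin{theorem}\label{ratethm}
For each $\ell\ge 2$ there are $C,c>0$, depending only on $\ell$, with the following property. Let $n\ge 2$ and $x\ge n^{1-\ell}\ln n$, and suppose $\sigma^2:={\rm Var}(\K_{\ell,n})\ge 1$. Then, for all $k\in\Z$,
\begin{equation}\label{rateeq}
\left|\sigma\,\PP(\K_{\ell,n}=k)-\varphi(y)\right|\le\frac{C}{\sigma}\,e^{-c|y|}\ ,\qquad y:=\frac{k-\E\K_{\ell,n}}{\sigma}\ ,
\end{equation}
and consequently
\begin{equation}\label{BEeq}
\sup_{s\in\mathbb{R}}\left|\PP\left(\frac{\K_{\ell,n}-\E\K_{\ell,n}}{\sigma}\le s\right)-\int_{-\infty}^{s}\varphi(y)\dd y\right|\le\frac{C}{\sigma}\ .
\end{equation}
The same holds for every $x>0$ if the law of $\K_{\ell,n}$ is conditioned on $\K_{\ell,n}\ge 2$. Along a sequence $x_n\ge n^{1-\ell}\ln n$, one has $\sigma\rightarrow\infty$ if and only if $x_n=o(n^2)$.
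\end{theorem}

For fixed $x$, the bound (\ref{BEeq}) is of order $n^{-\frac{\ell-1}{2\ell}}$. This is optimal, because the distribution function has jumps of that order. Theorem \ref{ratethm} is deduced from a study of
\[
\Delta_{n,k}:=\ln\frac{A(\ell,n,k)^2}{A(\ell,n,k-1)\,A(\ell,n,k+1)}\ ,\qquad 2\le k\le n-1\ .
\]
The inequality $\Delta_{n,k}\ge 0$ was conjectured by Heim and Neuhauser~\cite{HN} for $\ell=2$, and by Abdesselam~\cite{Aconj} for all $\ell$. We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ when $f/g$ lies between two positive constants.

\begin{theorem}\label{logconcthm}
For each $\ell\ge 2$ there is an $n_0$ such that, uniformly for $n\ge n_0$ and $3\le k\le n-1$,
\[
\Delta_{n,k}\asymp\frac{1}{\min(k,n-k)}\ .
\]
For $n\ge n_0$, the sequence $(A(\ell,n,k))_{2\le k\le n}$ is strictly log-concave, and $(A(\ell,n,k))_{1\le k\le n}$ is unimodal. On the other hand, there is an integer $q_{\ell}\ge 1$ such that $\Delta_{n,2}<0$ for all large multiples $n$ of $q_{\ell}$.
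\end{theorem}

\subsection{An outline of the proofs}

Theorem \ref{groupthm} follows from a statement about general weights, which are not required to have any asymptotics, even on average.

\begin{proposition}\label{keyprop}
Let $x>0$, and let $(a_j)_{j\ge 1}$ be nonnegative real numbers with $a_1>0$. Assume the following.
\begin{enumerate}
\item[(H1)] For every $\delta>0$, one has $a_j\le\exp(j^{\delta})$ for all large $j$.
\item[(H2)] There are $D>1$ and $\epsilon\in(0,1)$ such that $\sum_{J<j\le DJ}a_j/j\ge J^{\epsilon}$ for all large real $J$.
\end{enumerate}
Then random variables with law (\ref{laweq}) satisfy (\ref{meanvareq}) and (\ref{CLTeq}). They also satisfy (\ref{LLTeq}) if
\begin{enumerate}
\item[(H3)] $\sum_{j\ge 1}\min(a_j,a_{2j})/j=\infty$.
\end{enumerate}
\end{proposition}

The proof is a saddle point analysis in two variables. The $a_j$ may be concentrated on a sparse set about which little is known. The integrand can then have more and more peaks as $n$ grows, and we cannot locate them. Instead we count them, using a triangle inequality for the logarithm of the modulus of the integrand. Their contributions add up to a singular series. We never evaluate this series: adding fixed points to an action shows that it stays away from zero, and it then cancels in (\ref{laweq}).

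Theorems \ref{ratethm} and \ref{logconcthm} rest on an estimate for $\Delta_{n,k}$ whose error depends only on $\min(k,n-k)$, namely Proposition \ref{bulkprop}. The weight $x^k$ does not affect second differences of logarithms, so this one estimate serves all values of $x$.

\subsection{Relation to earlier work and remaining questions}

The closest result to Theorem \ref{groupthm} is due to Abdesselam~\cite{Anil}. He proves (\ref{CLTeq}), with explicit mean and variance, for torsion-free nilpotent groups with $a_j\gg j$. His proof uses this pointwise bound and the du Sautoy--Grunewald continuation of the subgroup zeta function. We need neither, and we obtain the local theorem as well. For general weights, limit theorems for the number of components are known under regular variation or admissibility hypotheses; see Erlihson and Granovsky~\cite{EG}, Maples, Nikeghbali and Zeindler~\cite{MNZ}, and Panagiotou and Ramzews~\cite{PR}.

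For $\Z^{\ell}$, Abdesselam~\cite{Atyp} found the asymptotics of $A(\ell,n,k)$, and proved log-concavity, when $k\sim sn^{1-1/\ell}$. This is a local result in the regime of fixed $x$, without a rate. The case of $k$ very close to $n$ is treated in~\cite{Tripathi}. More is known for $\ell=2$. Zhang~\cite{Zhang} covered a wide range of $k$, and Starr~\cite{Sld} obtained precise large deviations. Starr~\cite{Ssmall} also showed that the conjecture fails at $k=2$, and holds for each fixed $k\ge 3$ once $n$ is large in terms of $k$; see~\cite{CHS} for the smallest counterexample. Thus, for $\ell=2$, what Theorem \ref{logconcthm} adds is uniformity over all $k$. For $\ell\ge 3$, the asymptotics at fixed $k$ are posed as a problem in~\cite{Ssmall}, and the conjecture is listed as open in~\cite{LiS}.

Several of our tools are borrowed. The representation by conditioned Poisson variables is classical~\cite{ABT}. Controlling the level sets of a characteristic function through their sums and differences is an idea of Hal\'asz~\cite{Halasz}. Strong approximation was used to produce subgroups with well-spaced indices in~\cite{BM}. In \S\ref{uniformsec} we follow~\cite{Sld} in using a single Cauchy integral for $\mathcal{L}^k$. For fixed $k$ we expand into divisor sums, as~\cite{Ssmall} does for $\ell=2$ after Ingham and Halberstam.

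Some upper bound on $a_j$ is needed in Theorem \ref{groupthm}, since a uniformly random action of a nonabelian free group is transitive with high probability~\cite{Dixon}. We do not know the optimal such bound. We also give no rate in Theorem \ref{groupthm}, and no numerical value for $n_0$.

\section{Preliminaries on subgroup counts and the $Z$ functions}

\begin{lemma}\label{grouplem}
Let $G$ be finitely generated, with a finite-dimensional complex representation whose image is not virtually cyclic. Then $(a_j(G))$ satisfies {\rm (H2)} and {\rm (H3)}.
\end{lemma}

\noindent{\bf Proof:}
Passing to a quotient does not increase the $a_j$, so we may assume that $G$ is linear and not virtually cyclic. We will find a subgroup $H$ of finite index $e$, a number field $\mathbb{L}$, and a nonconstant polynomial $f$ with nonnegative integer coefficients, such that
\begin{equation}\label{manyeq}
a_{f(p)}(H)\ge f(p)\qquad{\rm and}\qquad a_{2f(p)}(H)\ge f(p)
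\end{equation}
for all large primes $p$ which split completely in $\mathbb{L}$. This suffices. Indeed $a_{ej}(G)\ge a_j(H)$, so each $j=ef(p)$ contributes at least $1/e$ to the sums in (H2) and (H3). By Chebotarev's theorem these primes have positive natural density, so there are $\gg J^{1/\deg f}/\ln J$ such $j$ in $(J,2J]$.

Suppose first that $G$ is not virtually solvable. We use the Lubotzky alternative (\cite[Window 9]{LS}, \cite[Thm. 1.1]{Nikolov}). It states that such a $G$ has a finite index subgroup $H$ which maps onto $\mathbf{S}(\mathbb{F}_p)$ for all large $p$, where $\mathbf{S}$ is a fixed nontrivial connected, simply connected, semisimple algebraic group over $\mathbb{Q}$. Let $\mathbb{L}$ be a number field over which $\mathbf{S}$ splits. If $p$ is large and splits completely in $\mathbb{L}$, then $\mathbf{S}$ is split over $\mathbb{F}_p$. A Borel subgroup $B$ of $\mathbf{S}(\mathbb{F}_p)$ then has index $f(p)$, where $f$ is the length generating polynomial of the Weyl group. The group $B$ is the normalizer of its unique Sylow $p$-subgroup $U$, and $B/U$ is a positive power of $\mathbb{F}_p^{\times}$. Hence $B$ has a subgroup $B'\supset U$ of index two. The normalizers of $B$ and $B'$ normalize $U$, so they lie in $B$. Both subgroups thus have at least $f(p)$ conjugates, which gives (\ref{manyeq}).

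Suppose now that $G$ is virtually solvable. It is enough to map $H$ onto a semidirect product $\mathbb{F}_p\rtimes\Z$, for the primes $p$ in question. In such a product the elements $(y,j)$, $y\in\mathbb{F}_p$, generate $p$ distinct cyclic subgroups of index $pj$, so (\ref{manyeq}) holds with $f(p)=p$.

By the Lie--Kolchin theorem we can take $H$ upper triangular. After passing to a further subgroup of finite index, its group of diagonal parts is isomorphic to $\Z^d$. Let $U$ be the unitriangular kernel. If $d\ge 2$, then $H$ maps onto $\Z^2$ and hence onto $\mathbb{F}_p\times\Z$. The same is true if $d=0$, since $H$ is then nilpotent and not virtually cyclic.

If $d=1$, then $H=U\rtimes\Z$ with $U$ nontrivial, and $U^{\rm ab}$ is a finitely generated $\Z[X^{\pm 1}]$-module. A suitable entry of the first superdiagonal not vanishing on $U$ is a nonzero homomorphism $U\rightarrow(\mathbb{C},+)$. So $U^{\rm ab}\otimes\mathbb{Q}$ is nonzero and has a simple quotient. This quotient is a number field $\mathbb{L}$, on which $X$ acts by some $\alpha\in\mathbb{L}^{\times}$. The image of $U^{\rm ab}$ in $\mathbb{L}$ is generated over $\Z[\alpha^{\pm1}]$ by finitely many nonzero elements. For a large completely split $p$, these elements and $\alpha$ are units at a prime above $p$. Reduction modulo that prime gives the required surjection $H\rightarrow\mathbb{F}_p\rtimes\Z$.
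\qed

\medskip
From here to the end of \S\ref{saddlesec} we assume $a_1>0$, (H1) and (H2). The parameter $t>0$ is small, and implied constants may depend on $x$ and on the sequence $(a_j)$. Put
\[
w_j=w_j(t):=\frac{xa_j}{j}\,e^{-tj}\ ,\qquad J_{*}:=t^{-1-\epsilon/8}\ ,\qquad \beta:=\frac{Z_1}{Z_2}\ ,
\]
so that $Z_{\nu}=\sum_j j^{\nu}w_j$.

\begin{lemma}\label{taillem}
As $t\rightarrow 0^{+}$, we have $\sum_{j>J_{*}}j^3w_j(t/2)\rightarrow 0$. For small $t$, we have $v\le Z_0\le Z_2\le\exp(t^{-\epsilon/4})$.
\end{lemma}

\noindent{\bf Proof:}
If $j>J_{*}$, then $tj>j^{\epsilon/(8+\epsilon)}$. The first sum is therefore bounded by a tail of the series $x\sum_j j^2a_j\exp(-\frac12 j^{\epsilon/(8+\epsilon)})$, which converges by (H1). The terms $j\le J_{*}$ contribute $O(J_{*}^2\exp(J_{*}^{\epsilon/8}))$ to $Z_2$, which gives the second claim.
\qed

\medskip
For $\omega=(\theta,u)\in\mathbb{R}^2$, write $\omega[j]:=j\theta+u$ and
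\[
Q(\omega):=\sum_{j\ge 1}w_j\,\omega[j]^2=Z_2\,(\theta+\beta u)^2+v\,u^2\ .
\]

\begin{lemma}\label{windowlem}
There is a $\tau_0>0$ such that, for $0<t\le\tau\le\tau_0$ and all $\omega\in\mathbb{R}^2$,
\[
\sum_{j\le 1/\tau}w_j\,\omega[j]^2\gg\tau^{-\epsilon}\left(|u|+\frac{|\theta|}{\tau}\right)^2\ .
\]
\end{lemma}

\noindent{\bf Proof:}
Let $J=1/(2D\tau)$. By (H2), the $w_j$ have total mass $\gg\tau^{-\epsilon}$ on each of the intervals $(J/D,J]$ and $(2J,2DJ]$. Let $j$ and $j'$ be integers minimizing $|\omega[\cdot]|$ on these two intervals, and let $b$ be the larger of the two minima. Then $J|\theta|\le|\omega[j']-\omega[j]|\le 2b$ and $|u|\le b+J|\theta|\le 3b$. It remains to sum over the interval whose minimum is $b$.
\qed

\medskip
Taking $\tau=t$, we get
\begin{equation}\label{smalleq}
|u|+\frac{|\theta|}{t}\ll t^{\epsilon/2}\sqrt{Q(\omega)}\ ,\qquad
\max_{j\le J_{*}}|\omega[j]|\ll t^{3\epsilon/8}\sqrt{Q(\omega)}\ .
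\end{equation}
The choices $\omega=(1,0)$ and $\omega=(-\beta,1)$ show that $Z_2$ and $v$ tend to infinity as $t\rightarrow 0^{+}$.

\section{Setting up the saddle point analysis}

Let $\mathsf{C}_j$, $j\ge 1$, be independent Poisson variables with means $w_j$. Set $\N:=\sum_j j\mathsf{C}_j$ and $\K:=\sum_j\mathsf{C}_j$. Then
\[
\PP(\N=n,\K=k)=e^{-Z_0-nt}\,\frac{x^k}{k!}\,[z^n]\,\mathcal{L}(z)^k\ ,
\]
so (\ref{laweq}) is the law of $\K$ given $\N=n$. With $\mathbb{T}:=\mathbb{R}/2\pi\Z$, Fourier inversion reads
\begin{equation}\label{Fouriereq}
\PP(\N=m,\K=k)=\int_{\mathbb{T}^2}e^{\Lambda_t(\omega)-i(m\theta+ku)}\,\frac{{\rm d}\theta\dd u}{4\pi^2}\ ,\qquad
\Lambda_t(\omega):=\sum_{j\ge 1}w_j\left(e^{i\omega[j]}-1\right)\ .
\end{equation}
The integrand has modulus $e^{-F_t}$, where
\[
F_t(\omega):=\frac12\sum_{j\ge 1}w_j(t)\left|e^{i\omega[j]}-1\right|^2\ .
\]
This formula also defines $F_0:\mathbb{T}^2\rightarrow[0,\infty]$, and $F_t$ increases to $F_0$ as $t$ decreases to $0$. The triangle inequality gives
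\begin{equation}\label{triangleeq}
F_t(\omega-\omega')\le 2F_t(\omega)+2F_t(\omega')\ .
\end{equation}

\begin{lemma}\label{gaplem}
There are $c_1,C_1>0$ such that the following holds for small $t$ and $1\le T\le t^{-\epsilon/2}$. If $|\theta|,|u|\le c_1T^{-1/\epsilon}$ and $F_t(\omega)\le 4T$, then $\omega$ lies in the ellipse $\mathcal{E}_T:=\{Q\le C_1T\}$.
\end{lemma}

\noindent{\bf Proof:}
Take $c_1\le\min(1,\tau_0)$ and $\tau:=\max(t,|\theta|)$. For $j\le 1/\tau$ we have $|\omega[j]|\le 2$, hence $|e^{i\omega[j]}-1|\gg|\omega[j]|$. Lemma \ref{windowlem} gives
\[
T\gg\tau^{-\epsilon}\left(|u|+|\theta|/\tau\right)^2\ .
\]
If $\tau=|\theta|$, the right-hand side is at least $c_1^{-\epsilon}T$, which is impossible once $c_1$ is small enough. So $\tau=t$ and $|u|+|\theta|/t\ll t^{\epsilon/4}$. It follows that $|\omega[j]|\ll t^{\epsilon/8}$ for $j\le J_{*}$. These $j$ contribute $O(F_t(\omega))$ to $Q(\omega)$, and the others contribute $o(1)$ by Lemma \ref{taillem}.
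\qed

\medskip
The ellipse $\mathcal{E}_T$ has area $\pi C_1T/\sqrt{Z_2v}$. For fixed $T$ it shrinks to the origin as $t\rightarrow 0^{+}$, by (\ref{smalleq}). The major arcs will be its translates by the points of
\[
\mathcal{R}_T:=\{\rho\in\mathbb{T}^2\ |\ F_0(\rho)\le T\}\ .
\]
These sets, and their union $\mathcal{R}:=\{F_0<\infty\}$, do not depend on $t$.

\begin{lemma}\label{levellem}
\begin{enumerate}
\item[(a)] For small $t$ and $1\le T\le t^{-\epsilon/2}$, the set $\{F_t\le T\}$ has area $O(T^{1+2/\epsilon}/\sqrt{Z_2v})$, and the set $\{\theta\ |\ F_t(\theta,0)\le T\}$ has length $O(T^{1/2+1/\epsilon}/\sqrt{Z_2})$.
\item[(b)] For $T\ge 1$ we have $|\mathcal{R}_T|\ll T^{2/\epsilon}$. In particular, $\sum_{\rho\in\mathcal{R}}e^{-F_0(\rho)}<\infty$.
\item[(c)] For fixed $T\ge 1$ and small $t$, the sets $\rho+\mathcal{E}_T$, $\rho\in\mathcal{R}_T$, are disjoint and cover $\{F_t\le T\}$.
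\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
Cover $\mathbb{T}^2$ by $O(T^{2/\epsilon})$ squares of side $c_1T^{-1/\epsilon}$. By (\ref{triangleeq}) and Lemma \ref{gaplem}, two points of $\{F_t\le T\}$ in the same square differ by an element of $\mathcal{E}_T$. This gives the area bound. The length bound follows in the same way, using $O(T^{1/\epsilon})$ intervals and $Q(\theta,0)=Z_2\theta^2$.

Two points of $\mathcal{R}_T$ in the same square differ by an element of $\mathcal{E}_T$ for all small $t$, so they coincide. This proves (b).

As $t$ decreases to $0$, the compact sets $\{F_t\le T\}$ decrease to $\mathcal{R}_T$. So, for small $t$, each $\omega\in\{F_t\le T\}$ is within $c_1T^{-1/\epsilon}$ of some $\rho\in\mathcal{R}_T$. Then $\omega-\rho\in\mathcal{E}_T$, by (\ref{triangleeq}) and Lemma \ref{gaplem}. Disjointness holds because $\mathcal{R}_T$ is finite and $\mathcal{E}_T$ shrinks to the origin.
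\qed

\section{The saddle point analysis}\label{saddlesec}

In this section $t=t_n$, so that $Z_1=n$. For integers $m,k$, and for $\rho=(\theta_{\rho},u_{\rho})\in\mathcal{R}$, set
\[
\xi:=\frac{m-n}{\sqrt{Z_2}}\ ,\qquad y:=\frac{k-Z_0-\beta(m-n)}{\sqrt{v}}\ ,\qquad
\gamma_n(\rho):=e^{-F_0(\rho)+i\,{\rm Im}\,\Lambda_t(\rho)}\ .
\]

\subsection{The major arcs}

Fix $T\ge 1$ and $\rho\in\mathcal{R}_T$. We have the identity
\[
\Lambda_t(\rho+\omega)=\Lambda_t(\rho)+\Lambda_t(\omega)+\sum_{j\ge 1}w_j\left(e^{i\rho[j]}-1\right)\left(e^{i\omega[j]}-1\right)\ .
\]
The last sum tends to zero uniformly for $\omega\in\mathcal{E}_T$. Indeed, for any fixed $J$, the terms $j\le J$ do so because $\mathcal{E}_T$ shrinks to the origin. By the Cauchy--Schwarz inequality, the other terms contribute at most
\[
\sqrt{C_1T}\ \Big(\sum_{j>J}w_j(0)\,|e^{i\rho[j]}-1|^2\Big)^{1/2}\ .
\]
This bound does not depend on $n$, and it tends to zero as $J\rightarrow\infty$ since $F_0(\rho)<\infty$.

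Next, $\sum_j w_j|\omega[j]|^3\rightarrow 0$ uniformly on $\mathcal{E}_T$, by (\ref{smalleq}) and Lemma \ref{taillem}. Taylor's formula therefore gives
\[
\Lambda_t(\omega)=i(n\theta+Z_0u)-\tfrac12Q(\omega)+o(1)\ .
\]
We also have $e^{\Lambda_t(\rho)}=\gamma_n(\rho)+o(1)$. Now change variables to $s=(\sqrt{Z_2}\,(\theta+\beta u),\sqrt{v}\,u)$. The contribution of $\rho+\mathcal{E}_T$ to (\ref{Fouriereq}), multiplied by $2\pi\sqrt{Z_2v}$, becomes
\begin{equation}\label{majoreq}
\gamma_n(\rho)\,e^{-i(m\theta_{\rho}+ku_{\rho})}\int_{|s|^2\le C_1T}e^{-\frac{|s|^2}{2}-i(\xi s_1+ys_2)}\,\frac{{\rm d}s_1\dd s_2}{2\pi}+o(1)\ ,
\end{equation}
uniformly in $m$ and $k$.

\subsection{The minor arcs}

Outside the major arcs we have $F_t>T$, by Lemma \ref{levellem}(c). Write $e^{-F}=\int_F^{\infty}e^{-b}\dd b$, and apply Lemma \ref{levellem}(a) for $b\le t^{-\epsilon/2}$. This yields
\begin{equation}\label{minoreq}
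\sqrt{Z_2v}\int_{\{F_t>T\}}e^{-F_t}\dd\theta\dd u\ll\int_T^{\infty}b^{1+2/\epsilon}e^{-b}\dd b+\sqrt{Z_2v}\,\exp(-t^{-\epsilon/2})\ ,
\end{equation}
and the last term tends to zero by Lemma \ref{taillem}. The same argument in one variable gives
\begin{equation}\label{onedimeq}
\int_{\mathbb{T}}e^{-\frac12F_t(\theta,0)}\dd\theta\ll Z_2^{-1/2}\ .
\end{equation}

\subsection{Combining the estimates and bounding the singular series}

Add up (\ref{majoreq}) over $\mathcal{R}_T$ and use (\ref{minoreq}). Let $n\rightarrow\infty$ and then $T\rightarrow\infty$, using Lemma \ref{levellem}(b). We find that, uniformly in $m$ and $k$,
\begin{equation}\label{bivareq}
2\pi\sqrt{Z_2v}\ \PP(\N=m,\K=k)=e^{-\frac{\xi^2+y^2}{2}}\sum_{\rho\in\mathcal{R}}\gamma_n(\rho)\,e^{-i(m\theta_{\rho}+ku_{\rho})}+o(1)\ .
\end{equation}
To sum this over $k$, we need a tail bound for
\[
\mathsf{Y}:=\frac{\K-Z_0-\beta(\N-n)}{\sqrt v}=\sum_{j\ge 1}y_j(\mathsf{C}_j-w_j)\ ,\qquad y_j:=\frac{1-\beta j}{\sqrt v}\ .
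\]

\begin{lemma}\label{explem}
For large $n$, we have $\sup_m\E\left[e^{|\mathsf{Y}|}\,\one\{\N=m\}\right]\ll Z_2^{-1/2}$.
\end{lemma}

\noindent{\bf Proof:}
We have $\sum_jw_jy_j^2=1$, so (\ref{smalleq}) gives $|y_j|\ll t^{\epsilon/2}(1+tj)$. For large $n$, it follows that $|y_j|\le\frac12$ when $j\le J_{*}$, and that $w_je^{|y_j|}\le 2w_j(t/2)$ for all $j$. For $s=\pm1$,
\[
\E\left[e^{s\mathsf{Y}}\one\{\N=m\}\right]=\exp\Big(\sum_jw_j(e^{sy_j}-1-sy_j)\Big)\ \widetilde{\PP}(\N=m)\ ,
\]
where, under $\widetilde{\PP}$, the $\mathsf{C}_j$ are independent Poisson variables with means $w_je^{sy_j}$. In the exponent, the terms $j\le J_{*}$ contribute at most $1$, and the others $o(1)$ by Lemma \ref{taillem}. The new means are at least $w_j/2$ for $j\le J_{*}$. So the characteristic function of $\N$ under $\widetilde{\PP}$ is $O(e^{-\frac12F_t(\theta,0)})$, and (\ref{onedimeq}) concludes the proof.
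\qed

\medskip
For a fixed integer $d\ge 0$, define the singular series
\[
\mathcal{S}_n(d):=\sum_{\rho\in\mathcal{R},\ u_{\rho}=0}\gamma_n(\rho)\,e^{-i(n-d)\theta_{\rho}}\ ,
\]
which is bounded by Lemma \ref{levellem}(b). We claim that, for every continuous $f$ of at most polynomial growth,
\begin{equation}\label{testeq}
\sqrt{2\pi Z_2}\ \E\left[f(\mathsf{Y})\,\one\{\N=n-d\}\right]=\mathcal{S}_n(d)\int_{\mathbb{R}}f\varphi+o(1)\ .
\end{equation}
By Lemma \ref{explem} it is enough to treat $f$ of compact support. Take $m=n-d$ in (\ref{bivareq}), so that $\xi\rightarrow 0$, and sum over the $O(\sqrt v)$ relevant values of $k$. If $u_{\rho}=0$, the Riemann sum $v^{-1/2}\sum_kf(y)\varphi(y)e^{-iku_{\rho}}$ tends to $\int f\varphi$. If $u_{\rho}\neq 0$, it tends to zero, as one sees by multiplying it by $1-e^{-iu_{\rho}}$, shifting $k$, and using the uniform continuity of $f\varphi$. Dominated convergence in $\rho$ now gives (\ref{testeq}).

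\begin{lemma}\label{singularlem}
We have $\liminf_{n\rightarrow\infty}\sqrt{2\pi Z_2}\ \PP(\N=n)>0$.
\end{lemma}

\noindent{\bf Proof:}
Let $q_n(d):=\sqrt{2\pi Z_2}\,\PP(\N=n-d)$. By (\ref{testeq}), $q_n(d)=\mathcal{S}_n(d)+o(1)$. Since $\mathsf{C}_1$ is a Poisson variable,
\begin{align*}
\E[\mathsf{C}_1\one\{\N=m\}]&=w_1\PP(\N=m-1)\ ,\\
\E[\mathsf{C}_1^2\one\{\N=m\}]&=w_1\PP(\N=m-1)+w_1^2\,\PP(\N=m-2)\ .
\end{align*}
The Cauchy--Schwarz inequality thus gives
\[
w_1^2\,q_n(d+1)^2\le q_n(d)\left(w_1q_n(d+1)+w_1^2\,q_n(d+2)\right)\ .
\]
The $q_n$ are bounded and $w_1\rightarrow xa_1>0$, so $q_n(d+1)^2\ll q_n(d)$. If $q_n(0)\rightarrow 0$ along a subsequence, then $\mathcal{S}_n(d)\rightarrow 0$ along that subsequence, for every fixed $d$. However, $\gamma_n(0)=1$, so
\[
\left|\frac1R\sum_{d=0}^{R-1}\mathcal{S}_n(d)-1\right|\le\sum_{\rho\in\mathcal{R}\setminus\{0\},\ u_{\rho}=0}e^{-F_0(\rho)}\left|\frac1R\sum_{d=0}^{R-1}e^{id\theta_{\rho}}\right|\ .
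\]
The right-hand side does not depend on $n$. By dominated convergence it is less than $\frac12$ for large $R$, which is a contradiction.
\qed

\section{Uniform estimates for commuting tuples}\label{uniformsec}

In this section $G=\Z^{\ell}$ and $r:=\ell-1\ge 1$. Implied constants depend only on $\ell$ unless stated otherwise, and $c>0$ may change from line to line. We use the classical formula $\sum_ja_jj^{-s}=\zeta(s)\zeta(s-1)\cdots\zeta(s-r)$, see~\cite[Ch. 15]{LS}. It can be written as
\[
\frac{a_j}{j}=j^{r-1}g(j)\ ,\qquad g(j):=\sum_{d|j}h(d)\ ,\qquad \sum_{d\ge 1}\frac{h(d)}{d^s}=\zeta(s+1)\cdots\zeta(s+r)\ .
\]
Since $h(d)\ge 1/d$ and $\sum_{d\le j}h(d)\ll\ln(2j)$, we have
\begin{equation}\label{geq}
1\le\sum_{d|j}\frac1d\le g(j)\ll\ln(2j)\ .
\end{equation}
By Minkowski's inequality,
\begin{equation}\label{L2eq}
\Big(\sum_{j\le J}g(j)^2\Big)^{1/2}\le\sum_{d\ge 1}h(d)\sqrt{J/d}\ll\sqrt J\ .
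\end{equation}

\subsection{The bulk}

For any $t>0$, let $\mathsf{X}$ take the value $j$ with probability $\pi_j:=j^{r-1}g(j)e^{-tj}/\mathcal{L}(e^{-t})$. Let $\mu$, $\varsigma^2$ and $\psi$ be its mean, variance and characteristic function, and put $\lambda:=1-1/\mu$. We have ${\rm d}\mu/{\rm d}t=-\varsigma^2$, and $t\mapsto\mu$ is a decreasing bijection from $(0,\infty)$ to $(1,\infty)$.

\begin{lemma}\label{Xlem}
Uniformly in $t>0$ and $|\theta|\le\pi$,
\begin{gather*}
\varsigma^2\asymp\lambda\mu^2\ ,\qquad \E|\mathsf{X}-\mu|^3\ll\lambda\mu^3\ ,\\
|\psi(\theta)|\le\exp\left(-c\lambda\min(1,\mu^2\theta^2)\right)\ ,\qquad \int_{-\pi}^{\pi}|\psi|^2\ll\frac1\mu\ .
\end{gather*}
\end{lemma}

\noindent{\bf Proof:}
We use the identity $1-|\psi(\theta)|^2=\sum_{j,j'}\pi_j\pi_{j'}(1-\cos((j-j')\theta))$.

For $t\ge 1$ we have $\mu\asymp\pi_1\asymp 1$, while $\lambda$, $\pi_2$ and $\E(\mathsf{X}-1)^3$ are all $\asymp e^{-t}$. This gives the upper bounds on the moments and on the integral. The term $(j,j')=(1,2)$ gives the bound on $|\psi|$.

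For $t\le 1$, (\ref{geq}) and (\ref{L2eq}) give $\sum_jj^{\nu+r-1}g(j)e^{-tj}\asymp t^{-\nu-r}$ for $0\le\nu\le 3$. Hence $\mu\asymp 1/t$, $\lambda\asymp 1$ and $\E\mathsf{X}^3\ll\mu^3$. With $J=\lceil 1/t\rceil$, we have $\pi_j\gg 1/J$ for $J\le j\le 2J$. Therefore
\[
1-|\psi(\theta)|^2\gg 1-\Big|\frac{1}{J+1}\sum_{j=0}^{J}e^{ij\theta}\Big|^2\gg\min(1,J^2\theta^2)\ .
\]
By Parseval's identity and (\ref{L2eq}), $\int|\psi|^2\ll t^{2r}\sum_jj^{2r-2}g(j)^2e^{-2tj}\ll t$.

In both cases, the lower bound on $\varsigma^2$ follows from the bound on $|\psi|$ by letting $\theta\rightarrow 0$.
\qed

\medskip
For real $k\in(0,n)$, choose $t$ so that $\mu=n/k$, and define
\[
m:=\min(k,n-k)\ ,\qquad \Omega_n(k):=\frac1k\left(1+\frac{\mu^2}{\varsigma^2}\right)\ .
\]
Note that $k\lambda=k(n-k)/n\asymp m$.

\begin{proposition}\label{bulkprop}
We have $\Omega_n(k)\asymp 1/m$ and $\Omega_n'(k)=O(m^{-2})$. For integers $k$ such that $m$ exceeds a constant depending only on $\ell$,
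\[
\Delta_{n,k}=\Omega_n(k)+O(m^{-3/2})\ .
\]
\end{proposition}

\noindent{\bf Proof:}
The size of $\Omega_n$ follows from Lemma \ref{Xlem}. We have ${\rm d}\mu/{\rm d}k=-\mu/k$ and ${\rm d}\varsigma^2/{\rm d}\mu=\E(\mathsf{X}-\mu)^3/\varsigma^2=O(\mu)$. So the logarithmic derivatives of $k$, $\mu$ and $\varsigma^2$ with respect to $k$ are all $O(1/m)$, which bounds $\Omega_n'$.

Now fix $k$ and the corresponding $t$. Let $\Pi_i$ be the probability that $i$ independent copies of $\mathsf{X}$ add up to $n$. By (\ref{expeq}), $A(\ell,n,i)=\frac{n!}{i!}e^{nt}\mathcal{L}(e^{-t})^i\,\Pi_i$, so
\begin{equation}\label{DeltaPieq}
\Delta_{n,k}=\ln\left(1+\frac1k\right)-\ln\frac{\Pi_{k-1}\Pi_{k+1}}{\Pi_k^2}\ .
\end{equation}
For $\nu=0,1,2$, let
\[
I_{\nu}:=\int_{-\pi}^{\pi}\psi(\theta)^{k-1}(\psi(\theta)-1)^{\nu}e^{-in\theta}\,\frac{{\rm d}\theta}{2\pi}\ .
\]
Then $\Pi_{k-1}=I_0$, $\Pi_k=I_0+I_1$ and $\Pi_{k+1}=I_0+2I_1+I_2$. Hence
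\begin{equation}\label{Ieq}
\Pi_k^2-\Pi_{k-1}\Pi_{k+1}=I_1^2-I_0I_2\ .
\end{equation}
Put $b:=\varsigma\sqrt k$ and $\eta:=\mu/b\asymp m^{-1/2}$. On the minor arc $|\theta|>1/\mu$, bound $|\psi|^{k-3}$ pointwise and integrate $|\psi|^2$, using Lemma \ref{Xlem}. The contribution to $I_{\nu}$ is $O(e^{-cm}/\mu)=O(\eta^3/b)$.

On the major arc write $\theta=s/b$, with $|s|\le 1/\eta$. The numbers $\psi(\theta)e^{-i\mu\theta}$ and $e^{-s^2/(2k)}$ differ by $O(\lambda\eta^3|s|^3)$, and both have modulus at most $e^{-cs^2/k}$. As $k\lambda\eta^2\asymp 1$, their $(k-1)$-th powers differ by $O(\eta|s|^3e^{-cs^2})$. Since $n=k\mu$ and $\mu\theta=\eta s$, we obtain
\[
\psi(\theta)^{k-1}e^{-in\theta}=e^{-s^2/2}+O\left(\eta\,e^{-cs^2}\right)\ .
\]
Moreover $\psi(\theta)-1=i\eta s+O(\eta^2s^2)$, because $\E\mathsf{X}^2\ll\mu^2$. We integrate, noting that $se^{-s^2/2}$ is odd, and get
\[
I_0=\frac{1+O(\eta)}{b\sqrt{2\pi}}\ ,\qquad I_1=O\left(\frac{\eta^2}{b}\right)\ ,\qquad I_2=-\frac{\eta^2+O(\eta^3)}{b\sqrt{2\pi}}\ .
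\]
By (\ref{DeltaPieq}) and (\ref{Ieq}), $\Delta_{n,k}=\frac1k+\eta^2+O(\eta^3)$, as claimed.
\qed

\subsection{The two edges}

For fixed $d\ge 0$ and $n\rightarrow\infty$, formula (\ref{expeq}) gives
\begin{equation}\label{topeq}
A(\ell,n,n-d)=\frac{n!}{(n-d)!}\,[z^d]\left(1+\frac{a_2}{2}z+\cdots\right)^{n-d}\sim\frac{1}{d!}\left(\frac{a_2n^2}{2}\right)^d\ .
\end{equation}
Hence $\Delta_{n,n-d}\rightarrow\ln(1+1/d)>0$ for fixed $d\ge 1$.

At the other edge, the answer depends on the divisors of $n$. Recall that $M=\zeta(2)\cdots\zeta(\ell)$. Let $\mathsf{D}_1,\mathsf{D}_2,\ldots$ be independent, with $\PP(\mathsf{D}_i=d)=h(d)/(Md)$. Set
\[
\mathsf{G}_k:=\gcd(\mathsf{D}_1,\ldots,\mathsf{D}_k)\ ,\qquad \Sigma_k(n):=\E\left[\mathsf{G}_k\,\one\{\mathsf{G}_k\ {\rm divides}\ n\}\right]\ .
\]

\begin{lemma}\label{fixedlem}
Fix $k\ge 2$. Then, for all $n$,
\[
|\ln\Sigma_k(n)|\le V_k:=\sum_{p\ {\rm prime}}\frac{p-1}{p^k(p-1)^k-p}\ ,
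\]
and, as $n\rightarrow\infty$,
\[
A(\ell,n,k)\sim\frac{n!}{k!}\times\frac{(M\,\Gamma(r))^k}{\Gamma(rk)}\times n^{rk-1}\,\Sigma_k(n)\ .
\]
\end{lemma}

\noindent{\bf Proof:}
By the Euler product, the $p$-adic valuations of $\mathsf{D}_1$ are independent. Each is a sum of independent geometric variables with ratios $p^{-2},\ldots,p^{-\ell}$. A union bound gives
\[
\PP(p^e\,|\,\mathsf{D}_1)\le(p^{-2}+\cdots+p^{-\ell})^e\le(p(p-1))^{-e}\ ,
\]
so $\PP(p^e\,|\,\mathsf{G}_k)\le(p(p-1))^{-ke}$. The first claim then follows from
\begin{align*}
\Sigma_k(n)&\le\E\mathsf{G}_k=\prod_p\Big(1+\sum_{e\ge 1}(p^e-p^{e-1})\,\PP(p^e\,|\,\mathsf{G}_k)\Big)\le\exp(V_k)\ ,\\
\Sigma_k(n)&\ge\PP(\mathsf{G}_k=1)=\prod_p\left(1-\PP(p\,|\,\mathsf{G}_k)\right)\ge\exp(-V_k)\ .
\end{align*}

For the second claim, implied constants may depend on $k$. We start from
\[
[z^n]\,\mathcal{L}(z)^k=\sum_{j_1+\cdots+j_k=n}\ \prod_{i=1}^kj_i^{r-1}g(j_i)\ .
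\]
Let $g_R(j):=\sum_{d|j,\,d\le R}h(d)$. As in (\ref{L2eq}), the $\ell^2$ norm of $g-g_R$ on $[1,n]$ is at most $\delta_R\sqrt n$, where $\delta_R:=\sum_{d>R}h(d)d^{-1/2}\rightarrow 0$. Replace $g$ by $g_R$ one factor at a time. At each step, apply the Cauchy--Schwarz inequality to that factor and one other, and sum freely over the remaining $k-2$ indices. The total change is $O(\delta_Rn^{rk-1})$.

Now expand each $g_R$, and fix $d_1,\ldots,d_k\le R$ with greatest common divisor $e$. The system $j_1+\cdots+j_k=n$, $d_i\,|\,j_i$, has integer solutions exactly when $e\,|\,n$. They then form a translate of a sublattice of index $d_1\cdots d_k/e$ in $\{j\in\Z^k\ |\ \sum_i j_i=0\}$. By Riemann sums and Dirichlet's integral, the positive solutions satisfy
\[
\sum\ \prod_{i=1}^kj_i^{r-1}=\left(\frac{e\,\one\{e\,|\,n\}}{d_1\cdots d_k}\times\frac{\Gamma(r)^k}{\Gamma(rk)}+o(1)\right)n^{rk-1}\ .
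\]
Multiply by $h(d_1)\cdots h(d_k)$ and sum over the $d_i$. The resulting truncation of $M^k\Sigma_k(n)$ converges as $R\rightarrow\infty$, uniformly in $n$, because $\E\mathsf{G}_k<\infty$. Since $\Sigma_k(n)\ge\exp(-V_k)$, the asymptotic equivalence follows.
\qed

\begin{lemma}\label{poslem}
For each fixed $k\ge 3$, we have $0<\liminf_n\Delta_{n,k}\le\limsup_n\Delta_{n,k}<\infty$.
\end{lemma}

\noindent{\bf Proof:}
By Lemma \ref{fixedlem},
\[
\Delta_{n,k}=\ln W_k-\ln\frac{\Sigma_{k-1}(n)\Sigma_{k+1}(n)}{\Sigma_k(n)^2}+o(1)\ ,\qquad
W_k:=\frac{k+1}{k}\prod_{i=0}^{r-1}\frac{rk+i}{rk-r+i}\ .
\]
The subtracted logarithm has absolute value at most $V_{k-1}+2V_k+V_{k+1}$. Termwise, $V_{k+1}\le V_k/2$. Adding the terms $p\le 7$, and bounding the others by $(p-1)^{1-2k}$, gives
\[
V_2<0.58\ ,\qquad V_3<0.18\ ,\qquad V_4<0.075\ .
\]
If $k\ge 4$, then
\[
V_{k-1}+2V_k+V_{k+1}<0.41\times 2^{4-k}<\frac2k<\ln\frac{k+1}{k-1}\le\ln W_k\ .
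\]
If $k=3$ and $r\ge 2$, then $W_3\ge\frac43\cdot\frac32\cdot\frac75=2.8$, and $V_2+2V_3+V_4<1.015<\ln 2.8$. If $k=3$ and $r=1$, then $W_3=2$ and $\PP(\mathsf{G}_i=d)=d^{-2i}/\zeta(2i)$. In this case
\[
\frac{\Sigma_2(n)\Sigma_4(n)}{\Sigma_3(n)^2}\le\frac{\zeta(3)\zeta(7)\zeta(6)^2}{\zeta(4)\zeta(8)}<1.2\ .
\]
The lower limit is thus positive in all cases.
\qed

\section{Completing the proofs of the main proposition and theorems}

\noindent{\bf Proof of Proposition \ref{keyprop} and Theorem \ref{groupthm}:}
Divide (\ref{testeq}) with $d=0$ by its special case $f=1$, which Lemma \ref{singularlem} allows. This gives
\[
\E\left[f\left(\frac{\K-Z_0}{\sqrt v}\right)\ \Big|\ \N=n\right]\longrightarrow\int_{\mathbb{R}}f\varphi\ .
\]
The choices $f(y)=y$ and $f(y)=y^2$ give (\ref{meanvareq}). We may therefore center and scale by the true mean and standard deviation. Convergence in distribution is preserved and all moments stay bounded, which proves (\ref{CLTeq}).

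Now assume (H3). Since $u=2\omega[j]-\omega[2j]$, we have $|e^{iu}-1|\le 2|e^{i\omega[j]}-1|+|e^{i\omega[2j]}-1|$. Hence
\[
F_0(\omega)\gg\sum_{j\ge 1}\frac{\min(a_j,a_{2j})}{j}\,|e^{iu}-1|^2\ ,
\]
so $u_{\rho}=0$ for every $\rho\in\mathcal{R}$. For $m=n$, the series in (\ref{bivareq}) is then $\mathcal{S}_n(0)$, whatever the value of $k$. Dividing by $\sqrt{2\pi Z_2}\,\PP(\N=n)=\mathcal{S}_n(0)+o(1)$, we get
\[
\sqrt v\ \PP(\K=k\ |\ \N=n)=\varphi\left(\frac{k-Z_0}{\sqrt v}\right)+o(1)
\]
uniformly in $k$. With (\ref{meanvareq}), this is (\ref{LLTeq}). Theorem \ref{groupthm} follows, since $a_1(G)=1$, (H1) is assumed, and Lemma \ref{grouplem} supplies (H2) and (H3).
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{logconcthm}:}
Proposition \ref{bulkprop} gives the estimate whenever $\min(k,n-k)$ exceeds a constant depending only on $\ell$. This leaves finitely many values of $k$ and of $n-k$. For large $n$, they are covered by Lemma \ref{poslem} and by (\ref{topeq}).

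Next, $A(\ell,n,1)=n!\,n^{r-1}g(n)$. Lemma \ref{fixedlem} and (\ref{geq}) thus give, for large $n$,
\begin{equation}\label{firsteq}
\frac{A(\ell,n,1)}{A(\ell,n,2)}\ll\frac{\ln n}{n^r}\ ,\qquad \Delta_{n,2}=-\ln g(n)+O(1)\ .
\end{equation}
The first bound and log-concavity imply unimodality. Finally, if $q!$ divides $n$, then $g(n)\ge\ln q$ by (\ref{geq}). So we can take $q_{\ell}=q!$ with $q$ large.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{ratethm}:}
The bounds are trivial for bounded $n$, so let $n$ be large. Let $P_k$ be the probability of the value $k$, in either version of the statement. In both versions $P_1\ll P_2$: this follows from (\ref{firsteq}) when $x\ge n^{-r}\ln n$, and $P_1=0$ after conditioning.

Let $k_0$ maximize $P_k$ over $2\le k\le n$, and put $m_0:=\min(k_0,n-k_0)$. For $d\ge 1$ with $2\le k_0\pm d\le n$,
\begin{equation}\label{sumtwiceeq}
\ln\frac{P_{k_0\pm d}}{P_{k_0}}=d\,\ln\frac{P_{k_0\pm 1}}{P_{k_0}}-\sum_{i=1}^{d-1}(d-i)\,\Delta_{n,k_0\pm i}\ .
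\end{equation}
The first term on the right is nonpositive. So Theorem \ref{logconcthm} and $P_1\ll P_2$ give
\begin{equation}\label{decayeq}
P_{k_0+d}\ll P_{k_0}\exp\left(-\frac{cd^2}{1+m_0+|d|}\right)\qquad{\rm for\ all}\ d\in\Z\ .
\end{equation}
If $m_0$ is bounded, the law has uniformly exponential tails about $k_0$. Its mean is then $k_0+O(1)$, we have $\sigma\ll 1$, and (\ref{rateeq}) is immediate.

Suppose now that $m_0$ is large. Set $\sigma_0:=\Omega_n(k_0)^{-1/2}\asymp\sqrt{m_0}$ and $s:=d/\sigma_0$. The two numbers $\ln(P_{k_0\pm1}/P_{k_0})$ are nonpositive and add up to $-\Delta_{n,k_0}$, so both are $O(1/m_0)$. For $|i|\le m_0^{2/3}$, Proposition \ref{bulkprop} gives
\[
\Delta_{n,k_0+i}=\sigma_0^{-2}+O\left(m_0^{-3/2}+|i|\,m_0^{-2}\right)\ .
\]
Inserting this into (\ref{sumtwiceeq}), we get, for $|d|\le m_0^{2/3}$,
\[
\ln\frac{P_{k_0+d}}{P_{k_0}}=-\frac{s^2}{2}+O\left(\frac{|s|+|s|^3}{\sigma_0}\right)\ ,
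\]
and the error is bounded in this range. For $|d|>m_0^{2/3}$ we have $|s|\gg m_0^{1/6}$, and (\ref{decayeq}) bounds the ratio by $O(\exp(-cm_0^{1/6}|s|))$. Altogether,
\begin{equation}\label{shapeeq}
\frac{P_{k_0+d}}{P_{k_0}}=e^{-s^2/2}+O\left(\sigma_0^{-1}e^{-|s|}\right)\qquad{\rm for\ all}\ d\in\Z\ .
\end{equation}
Summing (\ref{shapeeq}) against $1$, $s$ and $s^2$ shows that $1/P_{k_0}=\sqrt{2\pi}\,\sigma_0+O(1)$, that the mean is $k_0+O(1)$, and that $\sigma=\sigma_0+O(1)$. For $k=k_0+d$ we therefore have $y=s+O((1+|s|)/\sigma)$, and (\ref{shapeeq}) becomes (\ref{rateeq}). Summing over $k$ gives (\ref{BEeq}).

It remains to decide when $\sigma\rightarrow\infty$. By the above, this happens exactly when $m_0\rightarrow\infty$. For fixed $k\ge 2$, Lemma \ref{fixedlem} shows that $P_{k+1}/P_k$ has the order of $x_nn^r\ge\ln n$, so $k_0\rightarrow\infty$. For fixed $d\ge 0$, (\ref{topeq}) gives
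\[
\frac{P_{n-d-1}}{P_{n-d}}\sim\frac{a_2n^2}{2(d+1)x_n}\ .
\]
By log-concavity, $n-k_0\rightarrow\infty$ if and only if $x_n=o(n^2)$.
\qed

\end{document}
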